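\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\sheafhom}{\mathcal{H}\kern-.5pt om}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the rationality of klt threefold singularities]
{A short proof of the rationality of klt threefold singularities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

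\begin{abstract}
We give a short proof of the theorem of Hacon and Witaszek that Kawamata log
terminal threefolds over an algebraically closed field of large characteristic
have rational singularities, and that their $\mbQ$-Cartier divisorial sheaves are
Cohen-Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

Kawamata log terminal (klt) singularities arise as soon as one runs the Minimal
Model Program (MMP), and many arguments in birational geometry depend on their
having the cohomological behaviour of smooth points. In characteristic zero they
are rational, and hence Cohen-Macaulay, by Elkik's theorem and its extensions
(\cite{Elk81}, \cite[Theorem 5.22]{KM98}). The proof rests on Kawamata-Viehweg
vanishing, which is not available in characteristic $p>0$.

The MMP for threefolds is nevertheless known when $p>5$ (\cite{HX15},
\cite{Bir16}, \cite{BW17}). Using it, Hacon and Witaszek \cite{HW19} proved that
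klt threefold singularities are rational when $p$ is large. Arvidsson, Bernasconi
and Lacini \cite{ABL22} showed that $p>5$ is enough, and there are
counterexamples for $p=2,3,5$ (\cite{CT19}, \cite{Ber21}, \cite{ABL22}).
Bernasconi and Koll\'ar \cite{BK23} later obtained the result as a consequence of
a Grauert-Riemenschneider theorem for excellent dlt threefolds.

Our purpose is to give a simpler proof of the theorem of Hacon and Witaszek.

\begin{theorem}\label{thm:main}
There is a natural number $p_0$ with the following property. If $(X,\Delta)$ is a
three-dimensional klt pair over an algebraically closed field of characteristic
$p>p_0$, then $X$ has rational singularities, and in particular it is
Cohen-Macaulay. Moreover, $\mcO_X(D)$ is Cohen-Macaulay for every $\mbQ$-Cartier
Weil divisor $D$, and so for every Weil divisor if $X$ is $\mbQ$-factorial.
\end{theorem}

As in the earlier proofs, we take as given the threefold MMP and the following
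theorem on surfaces, which supplies the constant $p_0$. A normal projective
surface $S$ is \emph{of Fano type} if $-(K_S+B)$ is ample for some klt pair
$(S,B)$.

\begin{theorem}[{\cite[Theorem 1.2]{CTW17}}]\label{thm:KV}
There is an integer $p_0\geq 5$ such that the following holds over algebraically
closed fields of characteristic $p>p_0$. If $S$ is a surface of Fano type,
$(S,\Theta)$ is klt, and $G$ is a Weil divisor with $G-(K_S+\Theta)$ nef and big,
then $H^i(S,\mcO_S(G))=0$ for all $i>0$.
\end{theorem}

By \cite[Theorem 1.1]{ABL22} one can take $p_0=5$ here, and therefore also in
Theorem \ref{thm:main}.

The proof in \cite{HW19} first shows that a plt blow-up of $X$ is strongly
F-regular, by F-inversion of adjunction \cite{Das15}. It then applies the depth
theorem of \cite{PS14}, a rationality theorem from \cite{Kov17}, and a duality
criterion for Cohen-Macaulay sheaves. When $X$ is not $\mbQ$-factorial it also
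needs two auxiliary MMPs and a relative F-inversion of adjunction. The proof in
\cite{BK23}, which gives a more general result, establishes a
Grauert-Riemenschneider theorem for simple normal crossing pairs, carries it
through a non-$\mbQ$-factorial MMP, and concludes with Fujita transforms and local
duality. The passage from Cohen-Macaulay klt singularities to rational ones is
the subject of \cite{Kov17} and \cite{BKR25}.

We use none of these results. We compute the depth of $X$ directly, and then
deduce rationality from the Cohen-Macaulay property. No higher direct image of a
canonical sheaf appears, F-regularity is needed only for a surface, and there is
no separate non-$\mbQ$-factorial case.

Several ideas are taken from earlier work. The filtration along the exceptional
divisor of a plt blow-up comes from \cite{GNT19} and \cite{HW19}. The exact
sequence of Section \ref{s:ses} is that of \cite[Proposition 3.1]{HW19}, and only
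its proof is different. That proof adapts the method of lifting sections with the
Frobenius trace, used in \cite{Sch09}, \cite{HX15} and \cite{Das15}; see
\cite{PST23} for a related study of such restrictions. The use of formal
functions follows \cite[Section 2.1]{BK23}, and tracking cohomology along an MMP
from a resolution is the strategy of \cite{GNT19} and \cite{BK23}. Corollary
\ref{cor:CM} imitates the usual computation of the local cohomology of a cone,
and Lemma \ref{lem:curves} is a standard depth argument (compare \cite{IY24}).

Section \ref{s:prelim} states the results that we quote. Section \ref{s:ses}
proves the restriction sequence, and Section \ref{s:proof} proves Theorem
\ref{thm:main}.

\subsection{Sketch of the proof}
Let $f\colon Y\to X$ be a plt blow-up of a closed point $x$ of an affine klt
threefold, with exceptional divisor $S$. There are three steps.

First, the restriction map $\mcO_Y(D)\to\mcO_S(\lfloor D|_S\rfloor)$ is
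surjective. Locally, Frobenius produces only finitely many twists of this map up
to isomorphism, so one function $c\neq0$ kills all their cokernels. By the
F-regularity of the surface, every section of the target is the Frobenius trace
of a multiple of $c$. Hence every section lifts.

Second, if $D$ is $\mbQ$-Cartier on $X$ with strict transform $D_Y$, then
\[
H^2_x(\mcO_X(D))=H^1(Y\setminus S,\mcO_Y(D_Y))
=\varinjlim_n H^1(Y,\mcO_Y(D_Y+nS)).
\]
Every graded piece of the filtration by the order of pole along $S$ has vanishing
$H^1$. In one range of orders this is Theorem \ref{thm:KV}, and in the other it
is the Serre dual of that theorem. So $\mcO_X(D)$ is Cohen-Macaulay.

Third, we run an MMP over $X$ from a log resolution and check that $H^i(\mcO)$
never changes. A contraction of a divisor to a point is a plt blow-up, so the
second step applies to it. Every other morphism that occurs has fibres of
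dimension at most one. Such a morphism has no higher direct images of $\mcO$,
because its target is by now known to be Cohen-Macaulay.

\section{Preliminaries}\label{s:prelim}

All varieties are defined over an algebraically closed field $k$ of
characteristic $p>5$. We follow the terminology of \cite{KM98} and \cite{Kol13}.
Boundaries are effective $\mbQ$-divisors, and $\{A\}=A-\lfloor A\rfloor$. A
normal variety is \emph{of klt type} if locally it admits a boundary with which
it forms a klt pair. Quasi-projective threefold pairs have projective log
resolutions (\cite{CP08}, \cite{CP09}).

\subsection{Rational and Cohen-Macaulay singularities}
A variety $X$ has \emph{rational singularities} if it is Cohen-Macaulay and
$R\pi_*\mcO_W=\mcO_X$ for a log resolution $\pi\colon W\to X$. The choice of
$\pi$ is irrelevant by \cite{CR15}, so the condition is local on $X$.

Let $x$ be a closed point of a normal affine threefold $X$, and let $D$ be a Weil
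divisor. The sheaf $\mcO_X(D)$ is $S_2$, and
$H^2_x(\mcO_X(D))\simeq H^1(X\setminus\{x\},\mcO_X(D))$. Therefore
\begin{equation}\label{eq:depth}
\mcO_X(D)\text{ is Cohen-Macaulay at }x
\iff H^1(X\setminus\{x\},\mcO_X(D))=0 .
\end{equation}

Excellent klt surface singularities are rational
(\cite[Proposition 2.28]{Kol13}), and klt surfaces are $\mbQ$-factorial
(\cite[Section 4]{Tan18}).

\subsection{Adjunction}\label{ss:adj}
Let $(Y,S+B)$ be a $\mbQ$-factorial plt threefold, where $S$ is a prime divisor
and $\lfloor B\rfloor=0$. Let $\nu\colon T\to S$ be the normalization. Choose a
rational $3$-form $\eta$ with a simple pole along $S$, and put $K_Y=\divi(\eta)$
and $K_T=\divi(\Res_S\eta)$. The different $\Phi$ is defined by the equality of
$\mbQ$-divisors
\[
(K_Y+S)|_T=K_T+\Phi .
\]
We recall its standard properties (\cite[3.35, 3.36 and Section 4.1]{Kol13},
\cite[16.6]{K+92}). The pairs $(T,\Phi)$ and $(T,\Phi+B|_T)$ are klt. For every
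prime divisor $P\subset T$ there is an integer $m_P\geq1$ such that $P$ has
coefficient $1-1/m_P$ in $\Phi$, and such that $m_PD$ is Cartier at the generic
point of $\nu(P)$ for every Weil divisor $D$ on $Y$.

In particular, if $S\not\subset\Supp D$, then the coefficient of $P$ in $D|_T$
lies in $\frac1{m_P}\mbZ$. It follows that
\begin{equation}\label{eq:round}
\{D|_T\}\leq\Phi
\qquad\text{and}\qquad
\lfloor\Phi+D|_T\rfloor=\lceil D|_T\rceil .
\end{equation}

\subsection{Strongly F-regular surfaces}\label{ss:F}
We write $F$ for the absolute Frobenius and $q=p^e$. The following form of Hara's
theorem \cite{Har98} is the case of \cite[Theorem 3.1]{HX15} in which the
morphism is the identity.

\begin{theorem}\label{thm:hara}
Let $(T,\Phi)$ be an affine klt surface pair with coefficients in
$\{1-\frac1m\mid m\geq1\}$. Then $(T,\Phi)$ is strongly F-regular. That is, for
every effective divisor $G$ there is $e>0$ such that
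$\mcO_T\to F^e_*\mcO_T(\lceil(q-1)\Phi\rceil+G)$ splits.
\end{theorem}

For a normal variety $V$ and a Weil divisor $A$, we regard $\omega_V(A)$ as a
sheaf of rational forms of top degree. The Cartier operator $C$, or trace of
Frobenius, acts on such forms, and $C^e$ sends $\omega_V(qA)$ into $\omega_V(A)$.
By duality for the finite map $F^e$, applying $\sheafhom(-,\omega_V(A))$ to
$\mcO_V\to F^e_*\mcO_V(N)$, for an effective divisor $N$, gives
\[
C^e\colon F^e_*\omega_V(qA-N)\to\omega_V(A).
\]

In coordinates $t_1,\dots,t_d$ at a smooth point, $C$ sends
$t^a\dlog t_1\wedge\dots\wedge\dlog t_d$ to
$t^{a/p}\dlog t_1\wedge\dots\wedge\dlog t_d$ if $a\in p\mbZ^d$, and to zero
otherwise. Hence $C$ commutes with the residue along a prime divisor, on forms
with at most a simple pole along it.

\begin{corollary}\label{cor:trace}
Let $(T,\Phi)$ be as in Theorem \ref{thm:hara}, let $A$ be a $\mbQ$-divisor with
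$\{-A\}\leq\Phi$, and let $c$ be a nonzero regular function on $T$. Then for some
$e>0$,
\[
C^e\big(c\cdot H^0(T,\omega_T(\lceil qA\rceil))\big)
=H^0(T,\omega_T(\lceil A\rceil)).
\]
\end{corollary}

\begin{proof}
Put $\Theta=\{-A\}=\lceil A\rceil-A$. Its coefficients are less than one, so
$\lfloor q\Theta\rfloor\leq\lceil(q-1)\Theta\rceil\leq\lceil(q-1)\Phi\rceil$.
Thus $\mcO_T\to F^e_*\mcO_T(\lfloor q\Theta\rfloor+\divi c)$ splits for some
$e>0$. Apply $\sheafhom(-,\omega_T(\lceil A\rceil))$, and note that
$q\lceil A\rceil-\lfloor q\Theta\rfloor=\lceil qA\rceil$.
\end{proof}

\subsection{Plt blow-ups and the MMP}

\begin{definition}
A \emph{plt blow-up} of a closed point $x$ of a normal threefold $X$ is a
projective birational morphism $f\colon Y\to X$ from a normal $\mbQ$-factorial
threefold such that
\begin{itemize}
\item $f$ is an isomorphism over $X\setminus\{x\}$,
\item $S=f^{-1}(x)_{\mathrm{red}}$ is a prime divisor and $-S$ is $f$-nef,
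\item for some boundary $B$ with $\lfloor B\rfloor=0$, the pair $(Y,S+B)$ is plt
and $-(K_Y+S+B)$ is $f$-ample.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Proposition 2.15]{GNT19}}]\label{thm:plt}
Every closed point $x$ of a threefold of klt type has an affine neighbourhood
over which there is a plt blow-up of $x$.
\end{theorem}

\begin{theorem}[{see \cite[Theorem 1.1]{HNT20}}]\label{thm:mmp}
Let $(W,\Gamma)$ be a $\mbQ$-factorial dlt threefold which is projective and
birational over a quasi-projective variety $X$. Then there is a
$(K_W+\Gamma)$-MMP over $X$ which terminates with a minimal model.
\end{theorem}

We also recall that if $(V,B)$ is a klt threefold and $g\colon V\to Z$ is a
projective birational morphism onto a normal variety with $-(K_V+B)$ $g$-ample,
then $Z$ is of klt type. Indeed, for $Z$ affine there is an effective
$A\sim_\mbQ-(K_V+B)$ with $(V,B+A)$ klt (\cite[Lemma 2.8]{GNT19}), and this pair
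is crepant to $(Z,g_*(B+A))$.

\section{The restriction short exact sequence}\label{s:ses}

\begin{proposition}\label{prop:ses}
Let $(Y,S)$ be a $\mbQ$-factorial plt threefold, where $S$ is a prime divisor.
Then $S$ is normal, and for every Weil divisor $D$ with $S\not\subset\Supp D$,
restriction of rational functions gives an exact sequence
\[
0\to\mcO_Y(D-S)\to\mcO_Y(D)\to\mcO_S(\lfloor D|_S\rfloor)\to0 .
\]
\end{proposition}

\begin{proof}
We keep the notation of Subsection \ref{ss:adj}. An effective divisor not
containing $S$ restricts to an effective $\mbQ$-divisor on $T$. So restriction
defines a map
\[
\rho_D\colon\mcO_Y(D)\to\nu_*\mcO_T(\lfloor D|_T\rfloor),
\]
whose kernel is $\mcO_Y(D-S)$. It is enough to show that $\rho_D$ is always
surjective, since the case $D=0$ then says that $S$ is normal.

Put $L=D-K_Y-S$, so that $S\not\subset\Supp L$. The question is local, so we may
assume that $Y$ is affine and that $rL=\divi(u)$ for some $r>0$ and some rational
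function $u$. For $n\in\mbZ$, \eqref{eq:round} gives
\[
\lfloor(K_Y+S+nL)|_T\rfloor=K_T+\lceil nL|_T\rceil .
\]
Hence multiplication by $\eta$ and by $\Res_S\eta$ identifies
$\rho_{K_Y+S+nL}$ with the residue map
\[
\Res_S\colon H^0(Y,\omega_Y(S+nL))\to M_n:=H^0(T,\omega_T(\lceil nL|_T\rceil)).
\]
Let $I_n\subset M_n$ be its image. We have to prove that $I_1=M_1$.

The module $M_n$ is finitely generated of rank one over $H^0(S,\mcO_S)$, and
$I_n$ is a nonzero submodule. So $M_n/I_n$ is killed by a nonzero function on
$S$. Multiplication by $u|_T$ gives $M_{n+r}/I_{n+r}\simeq M_n/I_n$. Therefore a
single nonzero $c\in H^0(S,\mcO_S)$ satisfies
\[
cM_n\subset I_n\qquad\text{for all }n .
\]

On $Y$, the operator $C^e$ sends $\omega_Y(S+qL)\subset\omega_Y(q(S+L))$ into
$\omega_Y(S+L)$. As it commutes with the residue, we get $C^e(I_q)\subset I_1$
for all $e>0$. Finally $\{-L|_T\}\leq\Phi$ by \eqref{eq:round}, so Corollary
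\ref{cor:trace} provides $e>0$ for which
\[
M_1=C^e(cM_q)\subset C^e(I_q)\subset I_1 . \qedhere
\]
\end{proof}

\begin{remark}
The same proof works for a $\mbQ$-factorial plt pair $(Y,S)$ of any dimension,
provided that $(T,\Phi)$ is strongly F-regular. In contrast with
\cite[Remark 3.2]{HW19}, no log resolution is required.
\end{remark}

\section{Proof of the main theorem}\label{s:proof}

From now on $p>p_0$, with $p_0$ as in Theorem \ref{thm:KV}.

\begin{proposition}\label{prop:van}
Let $f\colon Y\to X$ be a plt blow-up of a closed point $x$ of an affine
threefold, with exceptional divisor $S$. Let $D$ be a Weil divisor on $Y$ such
that $D|_S\equiv tS|_S$ for some $t\in\mbQ$. Then $H^1(Y,\mcO_Y(D))=0$. If
$t\leq0$, then $H^i(Y,\mcO_Y(D))=0$ for all $i>0$.
\end{proposition}

\begin{proof}
The surface $S$ is normal by Proposition \ref{prop:ses}. With $B_S=\Phi+B|_S$,
the pair $(S,B_S)$ is klt and $-(K_S+B_S)$ is ample, so $S$ is of Fano type.

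The nef divisor $-S|_S$ is big. To see this, take an effective ample Cartier
divisor $H$ on $Y$ not containing $S$. As $f$ is birational and $X$ is affine,
there is a nonzero regular function $h$ on $Y$ with $\divi h\geq H+S$. Write
$\divi h=aS+H+G$, where $a>0$ and $G\geq0$ does not contain $S$. Then
$-aS|_S\sim_\mbQ H|_S+G|_S$ is big.

Fix $j\geq0$. Choose a divisor linearly equivalent to $D-jS$ whose support does
not contain $S$, and let $N$ be its restriction to $S$. Then
$N\equiv(t-j)S|_S$, and $\{N\}\leq\Phi\leq B_S$ by \eqref{eq:round}. By
Proposition \ref{prop:ses},
\[
\mcO_Y(D-jS)/\mcO_Y(D-(j+1)S)\simeq\mcO_S(\lfloor N\rfloor).
\]
We distinguish two cases.
\begin{itemize}
\item If $t\leq j$, then $N$ is nef. The pair $(S,B_S-\{N\})$ is klt, and
\[
\lfloor N\rfloor-(K_S+B_S-\{N\})=N-(K_S+B_S)
\]
is ample. By Theorem \ref{thm:KV}, $H^i(S,\mcO_S(\lfloor N\rfloor))=0$ for all
$i>0$.
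\item If $t>j$, then $-N$ is nef and big. The pair $(S,\{N\})$ is klt, and
\[
(K_S-\lfloor N\rfloor)-(K_S+\{N\})=-N .
\]
By Theorem \ref{thm:KV}, $H^1(S,\mcO_S(K_S-\lfloor N\rfloor))=0$. Divisorial
sheaves on a normal surface are Cohen-Macaulay, so Serre duality
(\cite[Theorem 5.71]{KM98}) gives $H^1(S,\mcO_S(\lfloor N\rfloor))=0$.
\end{itemize}
Let $i=1$, or let $i>0$ and $t\leq0$. By induction on $n$ we obtain
\[
H^i\big(Y,\mcO_Y(D)/\mcO_Y(D-nS)\big)=0\qquad\text{for all }n\geq0 .
\]

Choose $r>0$ with $rS$ Cartier. The ideal $\mathcal I=\mcO_Y(-rS)$ has the same
radical as $\mathfrak m_x\mcO_Y$, and $\mathcal I^n\mcO_Y(D)=\mcO_Y(D-nrS)$. By
the theorem on formal functions, the completion of $H^i(Y,\mcO_Y(D))$ at $x$ is
zero. This finitely generated module is supported at $x$, so it vanishes.
\end{proof}

\begin{corollary}\label{cor:CM}
If $X$ is a threefold of klt type and $D$ is a $\mbQ$-Cartier Weil divisor on
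$X$, then $\mcO_X(D)$ is Cohen-Macaulay. In particular, $X$ is Cohen-Macaulay.
\end{corollary}

\begin{proof}
Fix a closed point $x$. By Theorem \ref{thm:plt}, we may assume that $X$ is
affine and that there is a plt blow-up $f\colon Y\to X$ of $x$. The strict
transform $D_Y$ of $D$ differs from $f^*D$ by a multiple of $S$, so Proposition
\ref{prop:van} applies to $D_Y+nS$ for every $n$. Since $S$ is $\mbQ$-Cartier,
the inclusion $Y\setminus S\to Y$ is an affine morphism. Hence
\[
H^1(X\setminus\{x\},\mcO_X(D))=H^1(Y\setminus S,\mcO_Y(D_Y))
=\varinjlim_nH^1(Y,\mcO_Y(D_Y+nS))=0,
\]
and we conclude by \eqref{eq:depth}.
\end{proof}

\begin{lemma}\label{lem:curves}
Let $g\colon V\to Z$ be a projective birational morphism of normal threefolds,
with $Z$ of klt type. If all fibres of $g$ have dimension at most one, then
$Rg_*\mcO_V=\mcO_Z$.
\end{lemma}

\begin{proof}
We have $g_*\mcO_V=\mcO_Z$ and $R^ig_*\mcO_V=0$ for $i\geq2$. At a non-closed
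point of $Z$, either $g$ is an isomorphism or the local ring is a rational
surface singularity. In the second case the stalk of $R^1g_*\mcO_V$ injects into
$H^1(\mcO)$ of a resolution, which is zero. So $R^1g_*\mcO_V$ has finite support,
and we may assume that $Z$ is affine and that this support is contained in one
closed point $z$.

The fibre $g^{-1}(z)$ has codimension at least two in the normal variety $V$, so
$H^1_{g^{-1}(z)}(V,\mcO_V)=0$. Therefore
\[
H^1(V,\mcO_V)\hookrightarrow H^1(V\setminus g^{-1}(z),\mcO_V)
=H^1(Z\setminus\{z\},\mcO_Z).
\]
The last group is zero by Corollary \ref{cor:CM} and \eqref{eq:depth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Cohen-Macaulay assertions are Corollary \ref{cor:CM}. For rationality, we may
assume that $X$ is affine. Let $\pi\colon W\to X$ be a projective log resolution
of $(X,\Delta)$, with exceptional prime divisors $E_l$. We have to show that
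$H^i(W,\mcO_W)=0$ for $i>0$.

Put $\Gamma=\pi_*^{-1}\Delta+\sum E_l$. Since $(X,\Delta)$ is klt,
\[
K_W+\Gamma=\pi^*(K_X+\Delta)+\sum a_lE_l\qquad\text{with all }a_l>0 .
\]
By Theorem \ref{thm:mmp} there is a $(K_W+\Gamma)$-MMP
\[
W=V_0\dashrightarrow V_1\dashrightarrow\dots\dashrightarrow V_n
\]
over $X$ ending with a minimal model. Each pair $(V_j,\Gamma_j)$ is
$\mbQ$-factorial and dlt, where $\Gamma_j$ is the pushforward of $\Gamma$. By the
negativity lemma every $E_l$ is contracted, so $V_n\to X$ is small. Lemma
\ref{lem:curves} gives $H^i(V_n,\mcO_{V_n})=0$ for $i>0$. It remains to check
that no step of the MMP changes these cohomology groups.

Write a step as
\[
V_j\xrightarrow{\ g\ }Z\xleftarrow{\ g^+}V_{j+1},
\]
where $g$ is the extremal contraction, and $g^+$ is the flipped contraction or
the identity. For $0<\epsilon\ll1$, the pair $(V_j,(1-\epsilon)\Gamma_j)$ is klt
and $-(K_{V_j}+(1-\epsilon)\Gamma_j)$ is $g$-ample. So $Z$ is of klt type. Lemma
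\ref{lem:curves} applies to $g^+$, and it applies to $g$ unless $g$ contracts a
prime divisor $S$ to a point.

In that case $S$ is the whole exceptional locus of $g$, and $-S$ is $g$-ample.
As $S$ is exceptional over $X$, it has coefficient one in $\Gamma_j$. Put
$B=(1-\epsilon)(\Gamma_j-S)$ with $0<\epsilon\ll1$. Then $(V_j,S+B)$ is plt and
$-(K_{V_j}+S+B)$ is $g$-ample. Thus $g$ is a plt blow-up, and
$Rg_*\mcO_{V_j}=\mcO_Z$ by Proposition \ref{prop:van} with $D=0$.

In all cases, therefore,
\[
H^i(V_j,\mcO_{V_j})\simeq H^i(Z,\mcO_Z)\simeq H^i(V_{j+1},\mcO_{V_{j+1}}),
\]
and so $H^i(W,\mcO_W)=0$ for $i>0$.
\end{proof}

\begin{thebibliography}{CTW17}

\bibitem[ABL22]{ABL22} E.~Arvidsson, F.~Bernasconi and J.~Lacini,
\emph{On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in
positive characteristic}, Compos. Math. \textbf{158} (2022); arXiv:2006.03571.

\bibitem[BKR25]{BKR25} J.~Baudin, T.~Kawakami and L.~R\"osler,
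\emph{On Grauert--Riemenschneider vanishing for Cohen--Macaulay schemes of klt
type}, arXiv:2506.21381.

\bibitem[Ber21]{Ber21} F.~Bernasconi,
\emph{Kawamata--Viehweg vanishing fails for log del Pezzo surfaces in
characteristic 3}, J. Pure Appl. Algebra \textbf{225} (2021); arXiv:1709.09238.

\bibitem[BK23]{BK23} F.~Bernasconi and J.~Koll\'ar,
\emph{Vanishing theorems for threefolds in characteristic $p>5$},
Int. Math. Res. Not. (2023); arXiv:2012.08343.

\bibitem[Bir16]{Bir16} C.~Birkar,
\emph{Existence of flips and minimal models for 3-folds in char $p$},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 169--212.

\bibitem[BW17]{BW17} C.~Birkar and J.~Waldron,
\emph{Existence of Mori fibre spaces for 3-folds in char $p$},
Adv. Math. \textbf{313} (2017), 62--101.

\bibitem[CT19]{CT19} P.~Cascini and H.~Tanaka,
\emph{Purely log terminal threefolds with non-normal centres in characteristic
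two}, Amer. J. Math. \textbf{141} (2019); arXiv:1607.08590.

\bibitem[CTW17]{CTW17} P.~Cascini, H.~Tanaka and J.~Witaszek,
\emph{On log del Pezzo surfaces in large characteristic},
Compos. Math. \textbf{153} (2017), 820--850.

\bibitem[CR15]{CR15} A.~Chatzistamatiou and K.~R\"ulling,
\emph{Vanishing of the higher direct images of the structure sheaf},
Compos. Math. \textbf{151} (2015), 2131--2144.

\bibitem[CP08]{CP08} V.~Cossart and O.~Piltant,
\emph{Resolution of singularities of threefolds in positive characteristic I},
J. Algebra \textbf{320} (2008), 1051--1082.

\bibitem[CP09]{CP09} V.~Cossart and O.~Piltant,
\emph{Resolution of singularities of threefolds in positive characteristic II},
J. Algebra \textbf{321} (2009), 1836--1976.

\bibitem[Das15]{Das15} O.~Das,
\emph{On strongly $F$-regular inversion of adjunction},
J. Algebra \textbf{434} (2015), 207--226.

\bibitem[Elk81]{Elk81} R.~Elkik,
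\emph{Rationalit\'e des singularit\'es canoniques},
Invent. Math. \textbf{64} (1981), 1--6.

\bibitem[GNT19]{GNT19} Y.~Gongyo, Y.~Nakamura and H.~Tanaka,
\emph{Rational points on log Fano threefolds over a finite field},
J. Eur. Math. Soc. \textbf{21} (2019); arXiv:1512.05003.

\bibitem[HW19]{HW19} C.~Hacon and J.~Witaszek,
\emph{On the rationality of Kawamata log terminal singularities in positive
characteristic}, Algebr. Geom. \textbf{6} (2019); arXiv:1706.03204.

\bibitem[HX15]{HX15} C.~Hacon and C.~Xu,
\emph{On the three dimensional minimal model program in positive characteristic},
J. Amer. Math. Soc. \textbf{28} (2015), 711--744.

\bibitem[Har98]{Har98} N.~Hara,
\emph{Classification of two-dimensional $F$-regular and $F$-pure singularities},
Adv. Math. \textbf{133} (1998), 33--53.

\bibitem[HNT20]{HNT20} K.~Hashizume, Y.~Nakamura and H.~Tanaka,
\emph{Minimal model program for log canonical threefolds in positive
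characteristic}, Math. Res. Lett. \textbf{27} (2020); arXiv:1711.10706.

\bibitem[IY24]{IY24} S.~Ishii and K.~Yoshida,
\emph{On vanishing of higher direct images of the structure sheaf},
preprint (2024).

\bibitem[Kol13]{Kol13} J.~Koll\'ar,
\emph{Singularities of the minimal model program},
Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem[K+92]{K+92} J.~Koll\'ar et al.,
\emph{Flips and abundance for algebraic threefolds},
Ast\'erisque \textbf{211} (1992).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Kov17]{Kov17} S.~Kov\'acs,
\emph{Rational singularities}, arXiv:1703.02269.

\bibitem[PS14]{PS14} Z.~Patakfalvi and K.~Schwede,
\emph{Depth of $F$-singularities and base change of relative canonical sheaves},
J. Inst. Math. Jussieu \textbf{13} (2014), 43--63.

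\bibitem[PST23]{PST23} T.~Polstra, A.~Simpson and K.~Tucker,
\emph{On $F$-pure inversion of adjunction}, arXiv:2305.17591.

\bibitem[Sch09]{Sch09} K.~Schwede,
\emph{$F$-adjunction}, Algebra Number Theory \textbf{3} (2009); arXiv:0901.1154.

\bibitem[Tan18]{Tan18} H.~Tanaka,
\emph{Minimal model program for excellent surfaces},
Ann. Inst. Fourier \textbf{68} (2018); arXiv:1608.07676.

\end{thebibliography}

\end{document}
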